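# Chemical diffusion master equation: a complete structural criterion for the conservation of probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chemical diffusion master equation (CDME) is an infinite hierarchy of Fokker–Planck equations coupled by reaction operators. Its loss and gain terms balance level by level [del Razo *et al.*, J. Math. Phys. 64, 013304 (2023)], but probability can still escape to infinite particle number in finite time. We determine exactly which reaction networks exclude this for all bounded rate kernels, with no restriction on the number of species or the order of the reactions. The criterion is a triangular condition on the stoichiometric coefficients and can be decided in polynomial time. When it holds, the CDME is well posed and can be truncated with an explicit error bound. When it fails, we construct smooth rate functions of arbitrarily short range under which almost all probability is lost in an arbitrarily short time. The same criterion decides global solvability of the nonlocal mean-field equation. We also give a bimolecular network that explodes in space, although its well-mixed version is non-explosive for every choice of rate constants.

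## I. Introduction

Particle-based reaction–diffusion models follow individual molecules, which diffuse and react at rates depending on their positions. The evolution equation for their probability distribution goes back to Doi [3] and is now called the *chemical diffusion master equation* (CDME) [2]. Del Razo, Winkelmann, Klein and Höfling [1] gave three equivalent formulations of it and derived its combinatorial factors. They also showed that the probability lost by one level of the hierarchy is gained by another. Later work developed the field-theoretic side [4] and solved the birth–death case [5].

The balance between levels does not imply that solutions stay normalized, because the particle number can diverge in finite time. Rigorous treatments of spatial models exclude such an *explosion* by assumption. Isaacson, Ma and Spiliopoulos [6] assume a bounded total concentration, and they leave open the characterization of the networks for which the particle model is well posed. Popovic and Véber [7] allow reactions of any order but assume moment bounds on the particle number.

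More is known for well-mixed systems. There are sufficient conditions based on weighted particle numbers [8, 9], although a single linear Lyapunov function does not detect every non-explosive network [10]. Complex-balanced networks do not explode [11], and this was recently extended to all weakly reversible networks [12, 13]. These last results rely on lower bounds for the reaction rates in terms of the particle numbers. In space such bounds can fail, since the reactants may be too far apart.

In this work we give a necessary and sufficient condition for a network to have a well-posed CDME for all bounded rate kernels. This answers the question raised in Ref. [6] in the form in which only the network is prescribed. The argument has three steps:

1. By linear programming, every network has either a *triangular* sequence of weighted particle numbers or a family of reaction sequences, called *pumps*, that accelerate one another (Sec. III).
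2. A triangular sequence implies conservation of probability, with a bound that is uniform in the kernels (Sec. IV).
3. Any such family of pumps can be arranged in space so that it explodes despite diffusion (Sec. V).

Step 2 is an iterated Gronwall argument in the spirit of Refs. [8, 9] and of the triangular structures used for reaction–diffusion PDEs [14]. The duality between weights and pumps is classical in the study of bounded Petri nets and reaction networks [15, 9]. Step 3 borrows the notion of a marked graph from Petri net theory [15]. The main new result is the necessity of the criterion, which comes from steps 1 and 3.

## II. The chemical diffusion master equation: formulation for general networks

Let $\mathbb X\subset\mathbb R^d$ be the closure of a bounded smooth domain. There are $J$ species, and particles of species $i$ perform independent reflected Brownian motions with generator $D_i\Delta$, where $D_i\ge0$. For $n\in\mathbb N_0^J$ we write $\mathbb X^n=\prod_i\mathbb X^{n_i}$, and we use multi-index notation for powers, factorials and binomial coefficients. A state is a family $\rho=(\rho_n)$ of nonnegative measures on the sets $\mathbb X^n$, symmetric within each species. Its total mass is $\|\rho\|=\sum_n\rho_n(\mathbb X^n)$.

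### A. Loss and gain operators

A *network* consists of reactions $r=1,\dots,M$ with reactant and product vectors $k_r,l_r\in\mathbb N_0^J$. We set $\zeta_r=l_r-k_r$ and let $\bar k$ be the largest number of reactant molecules in a reaction.

The *rate kernel* $\lambda_r(dy;x)$ is the rate at which reactants at $x\in\mathbb X^{k_r}$ are replaced by products in $dy\subset\mathbb X^{l_r}$. It is measurable in $x$ and symmetric within each species in both arguments. Kernels may contain Dirac distributions. We call them *bounded by $\kappa$* if $\lambda_r(\mathbb X^{l_r};x)\le\kappa$ for all $r$ and $x$.

For symmetric test functions $f\ge0$, the loss and gain operators are defined by

$$
\begin{aligned}
\langle\mathcal L\rho,f\rangle&=\sum_{r,n}\int\rho_n(dx)\sum_\sigma\lambda_r(\mathbb X^{l_r};x_\sigma)\,f(x),\\
\langle\mathcal G\rho,f\rangle&=\sum_{r,n}\int\rho_n(dx)\sum_\sigma\int\lambda_r(dy;x_\sigma)\,f(x_{\setminus\sigma},y),
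\end{aligned}\tag{1}
$$

where $\sigma$ runs over the $\binom n{k_r}$ selections of reactants. With the diffusion operator $\mathcal D$, the CDME reads

$$
\partial_t\rho=(\mathcal D+\mathcal G-\mathcal L)\rho .\tag{2}
$$

To compare with Ref. [1], suppose that $\rho$ and the kernel of a reaction $k\to l$ have densities. By symmetry, all $\binom{n+k-l}{k}$ selections at level $n+k-l$ contribute equally to the gain at level $n$. Averaging over the $\binom nl$ possible label sets $\sigma'$ of the products gives

$$
(\mathcal G\rho)_n(x)=\binom nl^{-1}\binom{n+k-l}{k}\sum_{\sigma'}\int_{\mathbb X^k}\lambda(x_{\sigma'};z)\,\rho_{n+k-l}(x_{\setminus\sigma'},z)\,dz .
$$

This contains the integral formulas for the gain listed there.

### B. Solutions

At each level the loss rate is bounded. Hence $\mathcal D-\mathcal L$ generates a semigroup $\mathcal S_t$, which describes diffusion with killing. A *solution* of Eq. (2) with initial probability distribution $\rho(0)$ is a measurable family of states with $\|\rho(t)\|\le1$ and

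$$
\rho(t)=\mathcal S_t\rho(0)+\int_0^t\mathcal S_{t-s}\,\mathcal G\rho(s)\,ds .\tag{3}
$$

We call the CDME *well posed* if it has exactly one solution and this solution satisfies $\|\rho(t)\|=1$ for all $t$.

The particle process is constructed one reaction at a time. Set $\tau_0=0$, let $\tau_1,\tau_2,\dots$ be the reaction times, and let $\tau_\infty=\lim_j\tau_j$. The following is the classical construction of the minimal solution (cf. Ref. [16]).

**Lemma 1.** *The law of the particle process at time $t$, restricted to $\{t<\tau_\infty\}$, is the smallest solution $\rho^{\min}(t)$. The CDME is well posed if and only if $\tau_\infty=\infty$ almost surely.*

*Proof.* Define $\rho^{[0]}(t)=\mathcal S_t\rho(0)$ and $\rho^{[j+1]}(t)=\int_0^t\mathcal S_{t-s}\mathcal G\rho^{[j]}(s)\,ds$. Conditioning on the last reaction shows that $\rho^{[j]}(t)$ is the law of the process on $\{\tau_j\le t<\tau_{j+1}\}$. By monotone convergence, $\rho^{\min}=\sum_j\rho^{[j]}$ solves Eq. (3), and its mass is $\mathbb P(\tau_\infty>t)$. By induction, every solution dominates all partial sums of this series. If $\rho^{\min}$ has mass one, every solution therefore equals it. Otherwise $\rho^{\min}$ is a solution that is not normalized. ∎

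### C. The mean-field equation

The associated concentration model (cf. Refs. [6, 7]) is

$$
\partial_tu_i=D_i\Delta u_i+Q_i(u),\tag{4}
$$

for finite nonnegative measures $u_i$ on $\mathbb X$, with reflecting boundary conditions. The reaction term is defined by

$$
\sum_i\langle Q_i(u),\varphi_i\rangle=\sum_r\frac1{k_r!}\int u^{\otimes k_r}(dx)\int\lambda_r(dy;x)\,[\varphi(y)-\varphi(x)],
$$

where $\varphi(x)$ is the sum of the test functions $\varphi_i$ over the particles in $x$.

For bounded kernels, $Q$ is locally Lipschitz in total variation. On a bounded set of nonnegative measures, $Q(u)+cu\ge0$ for a large constant $c$. Picard iteration thus gives a unique maximal nonnegative mild solution. This solution is global unless its mass becomes unbounded in finite time.

## III. A stoichiometric criterion

### A. One species

Consider $kA\to lA$ with a position-independent total rate. If $l>k\ge2$, the particle number is a pure birth process with summable mean waiting times, so it explodes. If a one-species network contains no such reaction, the drift of the particle number is at most linear and there is no explosion.

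With several species, two new effects appear. A bimolecular reaction such as $A+B\to A+2B$ is harmless once the number of $A$ particles is under control. On the other hand, reactions that are harmless individually may explode together.

### B. Multiple species

Let $K$ be a set of species, to be thought of as already controlled. A weight vector $w\in[0,\infty)^J$ *extends* $K$ if $\operatorname{supp}w\not\subset K$ and the following holds:

> Every reaction with $w\cdot\zeta_r>0$ has at most one reactant molecule whose species lies outside $K$. If there is such a molecule, its species lies in $\operatorname{supp}w$.

Molecules are counted with multiplicity. The network is *triangular* if there are weights $w^1,\dots,w^L$ and sets

$$
\emptyset=K_0\subset K_1\subset\dots\subset K_L=\{1,\dots,J\}
$$

such that $w^\ell$ extends $K_{\ell-1}$ and $K_\ell=K_{\ell-1}\cup\operatorname{supp}w^\ell$.

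**Theorem.** *For every network, domain and choice of diffusion constants, the following are equivalent.*

*(a) The network is triangular.*

*(b) The CDME is well posed for all bounded kernels and all initial distributions.*

*(c) Equation (4) has a global solution for all bounded kernels and all initial data.*

*Property (a) can be decided by solving $O(J^3)$ linear programs, and hence in polynomial time.*

*Suppose that (a) fails, and fix $\kappa>0$ and an open ball $O\subset\mathbb X$. Then there are kernels bounded by $\kappa$, with nonzero $C^\infty$ densities supported on positions in $O$, and constants $\nu,C$ with the following property. For every sufficiently large integer $m$, there is a smooth initial density of $\nu m$ particles for which*

$$
\|\rho^{\min}(t)\|\le3\nu\,e^{-m/4}\qquad\text{for all }t\ge C\,m^{-1/(2J-1)} .\tag{5}
$$

*For the same kernels, a solution of Eq. (4) with smooth initial data of mass $\nu m$ blows up no later than $C\,m^{-1/(2J-1)}$.*

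The proof occupies the rest of this section and Secs. IV and V.

### C. Weights or pumps

A *pump* for species $i$ is a vector $v\in\mathbb N_0^M$ with $\sum_rv_r\zeta_r\ge e_i$ componentwise, where $e_i$ is the $i$th unit vector. It *uses* the reactions with $v_r>0$. A pump thus yields a net gain of species $i$ and no net loss of any species.

**Lemma 2.** *By solving $O(J^3)$ linear programs, one finds either a triangular sequence of weights or the following data:*

- *a nonempty set $I$ of species;*
- *integers $1\le\theta_i\le2J-1$ for $i\in I$, with $\theta_i=0$ for $i\notin I$;*
- *for each $i\in I$, a pump that uses only reactions satisfying*

$$
\theta\cdot k_r\ge\theta_i+1 .\tag{6}
$$

Condition (6) has a simple meaning. If each species $j$ has about $z^{\theta_j}$ particles, the pump for $i$ can double the amount of $i$ in a time of order $1/z$.

*Proof.* Start with $K=\emptyset$. Suppose that successive extensions have led to a set $K$ whose complement $I$ is nonempty. For $H\subset I$, let $\mathcal F(H)$ be the set of reactions that have at least two reactant molecules with species in $I$, or at least one with species in $H$. Define

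$$
H_0=\emptyset,\qquad H_{\mu+1}=\{i\in I:\ i\text{ has a pump using only reactions in }\mathcal F(H_\mu)\}.
$$

Since $\mathcal F$ is monotone, the sets $H_\mu$ increase. They reach a limit $H_*$ after at most $|I|$ steps. Each membership test is a linear program: a nonnegative real solution of $\sum_r v_r\zeta_r\ge e_i$ gives a rational one, and clearing denominators gives a pump.

*Case 1: $H_*\ne I$.* A species $i\in I\setminus H_*$ has no pump in $\mathcal F(H_*)$. Farkas' lemma [17] gives a nonnegative vector with positive $i$th entry whose product with $\zeta_r$ is nonpositive for all $r\in\mathcal F(H_*)$. Let $w$ be the sum of these vectors over $i\in I\setminus H_*$, so that $I\setminus H_*\subset\operatorname{supp}w$.

A reaction with $w\cdot\zeta_r>0$ is not in $\mathcal F(H_*)$. It therefore has at most one reactant molecule with species in $I$, and that species lies in $I\setminus H_*$. So $w$ extends $K$, and we repeat the procedure with $K\cup\operatorname{supp}w$.

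*Case 2: $H_*=I$.* For $i\in I$, define $\mu(i)\in\{0,\dots,|I|-1\}$ by $i\in H_{\mu(i)+1}\setminus H_{\mu(i)}$, and set

$$
\theta_i=2|I|-1-\mu(i)\in\{|I|,\dots,2|I|-1\}.
$$

Species $i$ has a pump in $\mathcal F(H_{\mu(i)})$. Let $r$ be a reaction that it uses. If $r$ has two reactant molecules with species in $I$, then $\theta\cdot k_r\ge2|I|\ge\theta_i+1$. Otherwise $r$ has a reactant $j\in H_{\mu(i)}$. Then $\mu(j)<\mu(i)$, and $\theta\cdot k_r\ge\theta_j\ge\theta_i+1$.

After at most $J$ rounds, either $K$ contains all species or Case 2 has occurred. Each round requires $O(J^2)$ linear programs. ∎

## IV. Conservation of probability using weighted particle numbers

We prove that (a) implies (b) and (c). Let the kernels be bounded by $\kappa$. Scale the weights so that their nonzero entries are at least one, and set

$$
V_\ell(n)=1+w^\ell\cdot n,\qquad\beta=\kappa\max_\ell\sum_r(w^\ell\cdot\zeta_r)_+ .
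$$

In a configuration with particle numbers $n$, the total rate $\Lambda_r$ of reaction $r$ is at most $\kappa n^{k_r}$.

Suppose that $R\ge1$ and $V_j(n)\le R$ for all $j<\ell$. Then $n_i\le R$ for $i\in K_{\ell-1}$, and $n_i\le V_\ell(n)$ for $i\in\operatorname{supp}w^\ell$. Since $w^\ell$ extends $K_{\ell-1}$, the drift of $V_\ell$ satisfies

$$
\sum_r\Lambda_r\,w^\ell\cdot\zeta_r\le\beta R^{\bar k}\,V_\ell(n).\tag{7}
$$

Fix an initial configuration, a time $t$ and $\varepsilon\in(0,1)$. Let $V_*=\max_\ell V_\ell(n(0))$, and define the nondecreasing sequence

$$
R_0=1,\qquad R_\ell=\frac{LV_*}{\varepsilon}\exp\!\big(\beta tR_{\ell-1}^{\bar k}\big).
$$

Let $\tau^*$ be the first time at which $V_\ell>R_\ell$ for some $\ell$. Before $\tau^*$ all particle numbers are at most $R_L$, so only finitely many reactions occur in $[0,t\wedge\tau^*]$. By Eq. (7),

$$
\exp\!\big(-\beta R_{\ell-1}^{\bar k}(s\wedge\tau^*)\big)\,V_\ell\big(n(s\wedge\tau^*)\big)
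$$

is a supermartingale in $s$. Markov's inequality bounds the probability that $\tau^*\le t$ and $V_\ell(n(\tau^*))>R_\ell$ by $\varepsilon/L$. Summing over $\ell$ gives

$$
\mathbb P\big(\tau_\infty>t\ \text{ and }\ n_i(s)\le R_L\text{ for all }i\text{ and all }s\le t\big)\ge1-\varepsilon .\tag{8}
$$

Since $t$ and $\varepsilon$ are arbitrary, $\tau_\infty=\infty$ almost surely from every configuration, and hence from every initial distribution. Lemma 1 now gives (b).

Equation (8) is also a truncation estimate. The hierarchy restricted to levels with $\max_in_i\le R_L$ is solved by the law of the process killed on leaving these levels. Up to time $t$, it therefore differs from the full solution by a measure of mass at most $\varepsilon$.

For Eq. (4), the masses $n_i=u_i(\mathbb X)$ satisfy $\dot n=\sum_r\Lambda_r\zeta_r$ with $0\le\Lambda_r\le\kappa n^{k_r}$. Thus Eq. (7) bounds $\dot V_\ell$. Gronwall's inequality, applied successively for $\ell=1,\dots,L$, bounds all masses on every finite time interval. This proves (c).

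## V. Loss of probability using spatially separated pumps

Assume that the network is not triangular, and take $I$, $\theta$ and the pumps from Lemma 2. In a well-mixed system, a fast reaction can consume the molecules that another reaction needs, and this may prevent explosion (Sec. VI B). We remove the competition by giving each reactant of each pump step its own region of space.

### A. Construction of the rate functions

Write the pump $v$ for $i\in I$ as a list $T_i$ of *steps*, containing $v_r$ copies of reaction $r$. Steps in different lists are regarded as distinct. Each step has one *input slot* per reactant molecule and one *output slot* per product molecule.

Within $T_i$, every species has at least as many output slots as input slots, and species $i$ has strictly more. We can therefore match each input slot of $T_i$ to its own output slot of the same species in $T_i$, leaving an output slot of species $i$ unmatched. We fix one such slot and call it the *surplus slot* of $T_i$. We use the following notation:

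- $j(p)$ is the species of the input slot $p$;
- $p^-$ is the step that owns $p$;
- $p^+$ is the step that owns the output slot matched to $p$;
- $o(i)$ is the step that owns the surplus slot of $T_i$.

The steps $p^-$ and $p^+$ belong to the same list and may coincide. Let $\nu$ be the total number of input slots. By Eq. (6), every step has an input slot, so $|T_i|\le\nu$ and $|I|\le\nu$.

Choose disjoint closed balls $B_p\subset O$, one for each input slot, and one further ball $B_0\subset O$. By the Appendix, there are $h>0$ and smooth functions $0\le\chi_p\le1$, supported in $B_p$ and equal to one on a smaller ball, such that for every species $j$

$$
D_j\Delta\chi_p\ge-h\chi_p,\qquad2D_j|\nabla\chi_p|^2\le h\chi_p .\tag{9}
$$

Let $g_p$ be a smooth probability density supported in $\{\chi_p=1\}$. The output slot matched to $p$ places its product with density $g_p$. Every unmatched output slot uses the mixture $\nu^{-1}\sum_pg_p$. We write $g^{p'}$ for the density used by the output slot $p'$.

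To a step $\alpha$ that is a copy of reaction $r$, we assign the rate function

$$
\lambda_\alpha(y;x)=\eta\,\Big(\sum_\pi\prod_{p:\,p^-=\alpha}\chi_p(x_{\pi(p)})\Big)\Big(\frac1{l_r!}\sum_{\pi'}\prod_{p'}g^{p'}(y_{\pi'(p')})\Big).\tag{10}
$$

Here $p'$ runs over the output slots of $\alpha$. The maps $\pi$ and $\pi'$ run over the species-preserving bijections from slots to reactant and product labels, respectively.

Let $\lambda_r$ be the sum of the $\lambda_\alpha$ over all copies of $r$, plus $\eta$ times a nonzero, nonnegative, smooth symmetric function supported on positions in $B_0$. This last term makes every rate function nonzero and never adds or removes a particle in any $B_p$. We fix $\eta>0$ so small that the kernels are bounded by $\kappa$.

Initially, for each $p$, we place $m$ particles of species $j(p)$ independently with density $g_p$.

### B. Occupation of the balls

We realize the process so that it records which step fires and which output slot yields which product. Let $q_p(t)$ be the sum of $\chi_p$ over the particles of species $j(p)$, so that $q_p(0)=m$. Since the balls are disjoint, Eq. (10) shows that step $\alpha$ fires at the total rate

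$$
\Lambda_\alpha=\eta\prod_{p:\,p^-=\alpha}q_p .\tag{11}
$$

Diffusion carries particles out of the balls. We compensate for this with the factor $\omega(t)=e^{2ht}$. From now on we consider times $t<\tau_\infty$ with $t\le t_0:=(\log2)/(2h)$, so that $1\le\omega\le2$.

Let $N_\alpha(t)$ count the firings of step $\alpha$, and define

$$
W_\alpha(t)=\int_0^t\omega\,dN_\alpha,\qquad U_i=\min_{\alpha\in T_i}W_\alpha,\qquad Z=\min_{i\in I}\,(m+U_i)^{1/\theta_i}.\tag{12}
$$

These processes are nondecreasing, with $Z\ge1$ and $N_\alpha\le W_\alpha\le2N_\alpha$. We call $\alpha\in T_i$ *lagging* when $W_\alpha=U_i$. Our aim is to show that a lagging step is always well supplied.

If $j(p)\in I$, let $F_p(t)$ count the products of the surplus slot of $T_{j(p)}$ that were placed in $B_p$. Otherwise set $F_p=0$. Reactions change $q_p$ as follows:

- A firing of $p^-$ removes one particle from $B_p$, which lowers $q_p$ by at most one.
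- A firing of $p^+$ adds one through the matched output slot.
- Each product counted by $F_p$ adds one.
- All other contributions are nonnegative.

Between reactions, Itô's formula and Eq. (9) show that $q_p$ has drift at least $-hq_p$. Its martingale part has quadratic variation at most $hq_p\,dt$. There is no boundary term, because $\chi_p$ vanishes near $\partial\mathbb X$.

Let $\mathcal M_p$ be the integral of $\omega$ against this martingale part. Then $\langle\mathcal M_p\rangle_t\le2h\int_0^t\omega q_p\,ds$, while $\omega q_p$ has drift at least $h\omega q_p$ between reactions. Consequently,

$$
2q_p\ge\omega q_p\ge m+\Big(\mathcal M_p+\tfrac12\langle\mathcal M_p\rangle\Big)+F_p+W_{p^+}-W_{p^-}.\tag{13}
$$

Finally, let $Y_i(t)$ count the firings of steps in $T_i$ that were lagging immediately before they fired. Let $\Omega_m$ be the event that, at all times under consideration,

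$$
\begin{aligned}
\mathcal M_p+\tfrac12\langle\mathcal M_p\rangle&\ge-\frac m2&&\text{for all }p,\\
F_p&\ge\frac{N_{o(j(p))}}{2\nu}-\frac m4&&\text{for all }p\text{ with }j(p)\in I,\\
Y_i&\ge\frac12\int_0^t\sum_{\alpha\in T_i\text{ lagging}}\Lambda_\alpha\,ds-\frac m4&&\text{for all }i\in I .
\end{aligned}\tag{14}
$$

The martingale bounds in the Appendix give $\mathbb P(\Omega_m)\ge1-3\nu e^{-m/4}$.

### C. Explosion of the particle system

We work on $\Omega_m$, with $m\ge4$. Let $\alpha\in T_i$ be lagging, and let $p$ be one of its input slots. Since $p^+\in T_i$, we have $W_{p^+}\ge U_i=W_{p^-}$. Equations (13) and (14) then give $2q_p\ge m/2+F_p$.

If $j=j(p)\in I$, then $N_{o(j)}\ge U_j/2$, and so

$$
q_p\ge\frac m8+\frac{U_j}{8\nu}\ge\frac{Z^{\theta_j}}{8\nu}.
$$

If $j\notin I$, then $\theta_j=0$ and $q_p\ge m/4$, so the final bound holds in this case too. From Eqs. (11) and (6), every lagging step $\alpha\in T_i$ therefore satisfies

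$$
\Lambda_\alpha\ge2\nu\gamma\,Z^{\theta_i+1},\qquad\gamma:=\frac{\eta}{2\nu\,(8\nu)^{\bar k}} .\tag{15}
$$

Next we claim that $U_i\ge Y_i/\nu-1$. This is clear if $Y_i=0$. Otherwise some step of $T_i$ has fired at least $Y_i/\nu$ times while lagging. Just before the last of these firings, its value $W_\alpha$ equalled $U_i$ and was at least $Y_i/\nu-1$. The claim follows because $U_i$ is nondecreasing.

Every list always contains a lagging step. Combining the claim with Eqs. (14) and (15) yields

$$
m+U_i(t)\ge\frac m2+\gamma\int_0^tZ(s)^{\theta_i+1}\,ds\qquad(i\in I).\tag{16}
$$

Set $\Theta=2J-1$, $z_0=(m/4)^{1/\Theta}$ and $t_m=\Theta/(\gamma z_0)$.

**Lemma 3.** *No finite, nonnegative, nondecreasing functions $U_i$, with $Z$ defined by Eq. (12), satisfy Eq. (16) on all of $[0,t_m]$.*

*Proof.* Suppose that such functions exist. The function $z(t)=z_0/(1-t/t_m)$ solves $\dot z=\gamma z^2/\Theta$. Since $\theta_i\le\Theta$ and $z_0\ge1$,

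$$
z(t)^{\theta_i}\le\frac m4+\gamma\int_0^tz^{\theta_i+1}\,ds\qquad(t<t_m).
$$

Assume that $Z<z$ somewhere in $[0,t_m)$, and let $t_1$ be the infimum of such times. Then $Z\ge z$ on $[0,t_1)$, and Eq. (16) gives $m+U_i(t_1)\ge m/4+z(t_1)^{\theta_i}$ for all $i\in I$. Hence $Z(t_1)>z(t_1)$. As $Z$ is nondecreasing and $z$ is continuous, this inequality persists slightly beyond $t_1$, contradicting the definition of $t_1$.

So $Z\ge z$ on $[0,t_m)$. Since $z$ diverges at $t_m$, this contradicts $Z(t_m)<\infty$. ∎

Take $m$ so large that $t_m\le t_0$. On $\Omega_m\cap\{\tau_\infty>t_m\}$, the functions $U_i$ would be finite and satisfy Eq. (16) on $[0,t_m]$. Lemma 3 excludes this, so

$$
\mathbb P(\tau_\infty>t_m)\le3\nu e^{-m/4}.
$$

By Lemma 1, this is Eq. (5) with $C=4^{1/\Theta}\Theta/\gamma$. In particular, (b) fails.

### D. Blow-up of the mean-field equation

Use the same kernels in Eq. (4), with initial data $u_j(0)=m\sum_{p:\,j(p)=j}g_p$. Set $q_p=\langle u_{j(p)},\chi_p\rangle$, so that $q_p(0)=m$. The factor $1/k_r!$ in $Q$ cancels the sum over $\pi$ in Eq. (10), and the flux of step $\alpha$ is again given by Eq. (11). Testing Eq. (4) with $\chi_p$ gives

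$$
\dot q_p\ge-hq_p+\Lambda_{p^+}-\Lambda_{p^-}+\nu^{-1}\Lambda_{o(j(p))},
$$

where the last term is omitted if $j(p)\notin I$.

Define $W_\alpha=\int_0^t\omega\Lambda_\alpha\,ds$, and define $U_i$ and $Z$ by Eq. (12). Multiplying by $\omega$ and integrating shows that the input slots of a lagging step satisfy $2q_p\ge m+U_{j(p)}/\nu$ for $t\le t_0$, with the same omission. So Eq. (15) holds again.

The function $U_i$ is a minimum of finitely many absolutely continuous functions. At almost every time its derivative therefore equals $\omega\Lambda_\alpha$ for a lagging step $\alpha$. This implies Eq. (16), and by Lemma 3 the solution cannot exist on all of $[0,t_m]$. Thus (c) fails, and the proof of the Theorem is complete. ∎

## VI. Examples

### A. Enzyme kinetics

The Michaelis–Menten scheme $E+S\rightleftharpoons C\to E+P$ is triangular with the single weight $(1,1,1,1)$, since only unimolecular reactions raise the particle number. This remains true after adding inflows and outflows of any species.

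Now consider a growing enzyme population that replicates its substrate,

$$
E\to2E,\qquad E+S\to E+2S .
$$

No single weight suffices, but the network is triangular with $w^1=e_E$ and $w^2=e_S$. Its CDME is thus well posed for all bounded kernels.

Criteria based on finite moments cannot give this result. Take both total rates equal to one, and start with one particle of each species. Then $n_E(1)$ is geometric with ratio $1-e^{-1}$, and

$$
\mathbb E\,n_S(2)=\mathbb E\exp\Big(\int_0^2n_E\,ds\Big)\ge\mathbb E\,e^{n_E(1)}=\infty,
$$

because $e(1-e^{-1})>1$.

### B. A bimolecular network that explodes only in space

Consider

$$
R_1:\ A+C\to2C,\qquad R_2:\ B+C\to2A+B,\qquad R_3:\ A\to A+B .
$$

The pumps $R_1+R_2$ for $A$, $R_3$ for $B$ and $2R_1+R_2$ for $C$ satisfy Eq. (6) with $(\theta_A,\theta_B,\theta_C)=(2,1,2)$. By Sec. V, the CDME loses probability for suitable smooth rate functions.

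The well-mixed chain has rates $\kappa_1ac$, $\kappa_2bc$ and $\kappa_3a$, where $a,b,c$ are the particle numbers. We show that it is non-explosive for all $\kappa_1,\kappa_2,\kappa_3\ge0$.

If $\kappa_1=0$, the remaining network is triangular with $w^1=(1,0,2)$ and $w^2=(0,1,0)$. The Theorem then applies with position-independent kernels.

If $\kappa_1>0$, set $\xi=1+3\kappa_3/\kappa_1$ and

$$
V=b+\xi\,[\,2\log(1+a+c)-\log(1+c)\,].
$$

This function has finite sublevel sets, since $V\ge b+\xi\log(1+a+c)$. For $c\ge1$ we have

$$
c\log\frac{2+c}{1+c}\ge\frac13,\qquad c\Big[2\log\frac{2+a+c}{1+a+c}+\log\frac{1+c}{c}\Big]\le3 .
$$

The drift of $V$ is therefore at most

$$
-\tfrac13\xi\kappa_1a+3\xi\kappa_2b+\kappa_3a\le3\xi\kappa_2V .
$$

The stopping argument of Sec. IV excludes explosion before $c$ reaches zero. After that only $R_3$ fires, at a constant rate.

Hence well-posedness of the CDME cannot be inferred from the chemical master equation, even by checking all rate constants and all subnetworks.

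### C. Reversible reactions with Doi kernels

The network $A+B\rightleftharpoons2A+2B$ is reversible, so its well-mixed version is non-explosive for all positive rate constants [11–13]. We show that it can explode in space even with translation-invariant kernels.

Let each pair $A,B$ within distance $r_+$ react at rate $\kappa>0$, duplicating both particles in place. Let the reverse reaction have any bounded kernel that vanishes unless its four reactants are within distance $r_-<r_+$ of one another. Suppose that the interior of $\mathbb X$ contains two small balls such that all distances between them lie in $(r_-,r_+)$. Start with $m$ particles of $A$ at one center and $m$ particles of $B$ at the other.

Until a particle leaves its ball, the process agrees with an auxiliary process in $\mathbb R^d$. In that process every pair $A,B$ duplicates at rate $\kappa$ and there is no reverse reaction. Its genealogy is independent of the Brownian displacements.

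Let $m_j=2^jm$, and call *stage $j$* the period in which the number of particles of each species grows from $m_j$ to $m_{j+1}$. Its mean duration is at most $1/(\kappa m_j)$. It therefore lasts longer than $m_j^{-1/2}$ with probability at most $m_j^{-1/2}/\kappa$.

If it does not, consider the $4m_j$ ancestral lines of the particles present at its end. Each moves farther than $m_j^{-1/8}$ during the stage with probability at most $c_1\exp(-c_2m_j^{1/4})$, for constants $c_1,c_2>0$.

Summed over $j$, the failure probabilities, the duration bounds and the displacement bounds all tend to zero as $m\to\infty$. With probability tending to one, the process thus explodes before any particle leaves its ball.

## VII. Discussion

We have characterized the networks for which the level-by-level balance of Ref. [1] guarantees conservation of probability for all bounded kernels. The criterion depends only on the stoichiometric coefficients. It is independent of the dimension, the domain and the diffusion constants, and it is the same for the particle model and its mean-field equation. Lemma 2 returns a certificate in either case: weights that give the truncation bound (8), or pumps that give the explosive rate functions (10).

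The theorem concerns all bounded kernels at once. A non-triangular network can still conserve probability for particular kernels, as $2A\rightleftharpoons3A$ does for positive position-independent rates [11]. For such a network, any proof of well-posedness must use more than upper bounds on the rates. Section VI C shows that reversibility of the reaction graph does not supply what is missing.

Two questions remain open. The kernels (10) depend on absolute positions, and we do not know whether the criterion stays necessary when only translation-invariant kernels are allowed. We have also not studied continuations of the process after explosion, which would require a rule for returning probability from infinite particle number.

## Appendix: Auxiliary estimates

### 1. Cutoff functions

Choose a smooth radial function $0\le\chi\le1$ that is positive exactly on $|x|<1$ and equals one for $|x|\le1/2$. For $3/4\le|x|<1$, let it equal $e^{-1/s}$ with $s=1-|x|$. In this outer shell,

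$$
\frac{\Delta\chi}{\chi}=s^{-4}-2s^{-3}-\frac{d-1}{|x|}\,s^{-2},\qquad\frac{|\nabla\chi|^2}{\chi}=s^{-4}e^{-1/s}.
$$

The first expression is bounded below and the second is bounded above. Both quotients are bounded on $|x|\le3/4$ by compactness. Translating and rescaling $\chi$ gives Eq. (9).

### 2. Martingale bounds

If $X_0=0$ and $e^{-X}$ is a local supermartingale, the maximal inequality gives $\mathbb P(\inf X\le-c)\le e^{-c}$. We apply this to processes stopped at $t_0\wedge\tau_j$ and then let $j\to\infty$.

**(i)** For $X=\mathcal M_p+\frac12\langle\mathcal M_p\rangle$, the process $e^{-X}$ is the stochastic exponential of $-\mathcal M_p$.

**(ii)** Let $X=F_p-N_{o(j(p))}/(2\nu)$. At each firing of $o(j(p))$, the count $F_p$ increases by one with probability $1/\nu$, independently of the past. So $e^{-X}$ is multiplied by a factor with conditional mean

$$
e^{1/(2\nu)}\Big(1-\frac{1-e^{-1}}{\nu}\Big)\le1 .
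$$

**(iii)** Let $X=Y_i-\frac12\int_0^t\Lambda\,ds$, where $\Lambda$ is the intensity of $Y_i$, that is, the total rate of the lagging steps of $T_i$. Then $e^{-X}$ has drift $(e^{-1}-\frac12)\Lambda e^{-X}\le0$.

Each of the at most $3\nu$ inequalities in Eq. (14) therefore fails with probability at most $e^{-m/4}$.
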